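\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newtheorem{df}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pr}{Proposition}
\newtheorem{co}{Corollary}

\begin{document}

\title[Positive definite functions and Misiewicz's conjecture]
{Positive definite norm dependent functions and a conjecture of Misiewicz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function $\gamma$ on $\R^n$ is called a standard if there is a random vector $X$ such that, for
every $a\in\R^n$, the variable $\sum a_iX_i$ has the law of $\gamma(a)Y$, with $Y$ independent of
the choice of $a$. Koldobsky proved that every standard is the norm of a space that embeds in
$L_0$. Misiewicz conjectured that $L_0$ can be replaced by $L_p$ for some $p\in(0,2]$. We disprove
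this conjecture for norms in every dimension $3\le n\le\infty$. We also strengthen Koldobsky's
theorem, by showing that the measure of the embedding in $L_0$ has a density bounded away from
zero. This condition characterizes the standards among all norms whose derivatives of order $n-1$
are Dini continuous. If these derivatives are H\"older continuous, then Misiewicz's conjecture is
true, and no weaker modulus of continuity is enough. Finally, we characterize all standards,
without any smoothness assumption, by an inequality for positive definite test functions.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$, and let $Y$ be a random variable that is not almost surely zero. In the terminology of
Eaton [E], a random vector $X$ in $\R^n$ is an {\it $n$-dimensional version} of $Y$ if for each
$a\ne0$ the inner product $(a,X)$ has the same law as $\gamma(a)Y$, for some $\gamma(a)>0$. The
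function $\gamma$ is the {\it standard} of $X$. Eaton asked which functions are standards.

The question has an analytic form. A standard is always the Minkowski functional $\|\cdot\|_K$ of
an origin symmetric star body $K$, that is, a continuous even function, homogeneous of degree one
and positive outside of the origin. Let $\Phi(K)$ be the class of even continuous functions
$f:\R\to\R$ such that $f(\|\cdot\|_K)$ is positive definite on $\R^n$. Then $\|\cdot\|_K$ is a
standard exactly when $\Phi(K)$ is {\it non-trivial}, meaning that it contains a non-constant
function. The corresponding versions are the vectors with characteristic functions
$f(\|\cdot\|_K)$; see [E], [M3], [K3].

The classical examples are the stable vectors. By results of L\'evy [Le] and of Bretagnolle,
Dacunha-Castelle and Krivine [BDK] (see [K2, Th.~6.6]), for $0<p\le2$,
\begin{equation}\label{levy}
(\R^n,\|\cdot\|_K)\ \text{embeds isometrically in }L_p
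\iff \exp(-|t|^p)\in\Phi(K).
\end{equation}
Schoenberg's problem [S] asked when this happens for $\ell_q^n$ with $2<q\le\infty$. It was solved
by Misiewicz [M2] for $q=\infty$ and by Koldobsky [K1] for $q<\infty$. For $n\ge3$ these spaces
admit no non-constant $f$ at all, as shown by Misiewicz [M2], Zastavnyi [Z] and Lisitsky (see the
account in [K3]).

Misiewicz [M1] conjectured that $\Phi(K)$ is non-trivial only if $(\R^n,\|\cdot\|_K)$ embeds
isometrically in $L_p$ for some $p\in(0,2]$. This is clear when $\Ex|Y|^p<\infty$, because then
$a\mapsto(a,X)$ is a multiple of an isometry into $L_p$. Lisitsky [Li] proposed a weaker conjecture,
which involves the following notion, studied by Kalton, Koldobsky, Yaskin and Yaskina [KKYY].

\begin{df}
The space $(\R^n,\|\cdot\|_K)$ embeds in $L_0$ if, for some finite positive measure $\mu$ on
$S^{n-1}$ and some $C\in\R$,
\begin{equation}\label{log}
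\ln\|x\|_K=\int_{S^{n-1}}\ln|(x,\theta)|\,d\mu(\theta)+C,\qquad x\ne0.
\end{equation}
\end{df}

Koldobsky proved Lisitsky's conjecture, first under mild conditions on $f$ [K4] and then in general
[K3]: if $\Phi(K)$ is non-trivial, then $(\R^n,\|\cdot\|_K)$ embeds in $L_0$. As far as we know,
this is the best general result on Eaton's problem, and Misiewicz's conjecture has remained open.
Koldobsky's theorem puts no restriction on three-dimensional normed spaces, since they all embed in
$L_0$ [KKYY, Cor.~4.3].

Our first result is that Misiewicz's conjecture is false. We write $|\cdot|$ for the Euclidean norm.

\begin{theorem}\label{counter}
For every $\delta>0$ there is a norm $\|\cdot\|$ on the real space $\ell_2$, with
$|x|\le\|x\|\le(1+\delta)|x|$, that has the following two properties.
\begin{itemize}
\item[(i)] There is a continuous strictly decreasing function $f$ on $[0,\infty)$ such that
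$f(\|\cdot\|)$ is positive definite on $\ell_2$.
\item[(ii)] The span of the first three coordinate vectors does not embed isometrically in $L_p$
for any $p\in(0,2]$.
\end{itemize}
\end{theorem}

\begin{co}
For every $n\ge3$ there is an $n$-dimensional version whose standard is a norm that embeds
isometrically in no $L_p$, $0<p\le2$.
\end{co}

The range $n\ge3$ is the whole possible range, because two-dimensional normed spaces embed in $L_1$
[L]. For star bodies the conjecture fails also when $n=2$; see Proposition \ref{holder}.

Thus Koldobsky's theorem cannot be improved by raising the exponent. It can be improved in another
way.

\begin{theorem}\label{nec}
Let $K$ be an origin symmetric star body in $\R^n$, $n\ge2$, such that $\Phi(K)$ is non-trivial.
Then \eqref{log} holds with $d\mu=w(\theta)\,d\theta$, where $w:S^{n-1}\to(0,\infty]$ is even and
lower semicontinuous. In particular, $\inf w>0$. Moreover, for every $n$-dimensional version $X$
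with the standard $\|\cdot\|_K$, the law of $X/|X|$ conditioned on $X\neq0$ has the density $w$.
\end{theorem}

The proof does not use the theorem of [K3], and so gives a short new proof of it. Under a smoothness
assumption, the new condition is also sufficient. By a {\it modulus} we mean a non-zero continuous
concave non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is a {\it Dini
modulus} if $\int_0^1\omega(t)\,dt/t<\infty$. We say that $K$ is of class $C^{k,\omega}$ if
$\|\cdot\|_K$ is $C^k$ outside of the origin and its derivatives of order $k$ have modulus of
continuity $O(\omega)$ on compact subsets of $\R^n\setminus\{0\}$.

\begin{theorem}\label{smooth}
Let $K$ be an origin symmetric star body in $\R^n$, $n\ge2$, of class $C^{n-1,\omega}$, where
$\omega$ is a Dini modulus. Then \eqref{log} holds with $d\mu=w(\theta)\,d\theta$ for a unique even
continuous real function $w$, and
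$$\Phi(K)\ \text{is non-trivial}\iff \min w>0.$$
If $\omega(t)=t^\alpha$, $0<\alpha\le1$, these conditions hold if and only if $(\R^n,\|\cdot\|_K)$
embeds isometrically in $L_p$ for some $p\in(0,2]$.
\end{theorem}

For arbitrary star bodies we have the following answer to Eaton's question. It is a duality
criterion, in the spirit of those for zonoids and intersection bodies in [GLW], and it is less
explicit than Theorem \ref{smooth}.

\begin{theorem}\label{dual}
Let $K$ be an origin symmetric star body in $\R^n$, $n\ge2$. The class $\Phi(K)$ is non-trivial if
and only if there is a constant $C>0$ such that, for every real even Schwartz function $\zeta$ with
$\hat\zeta\ge0$,
\begin{equation}\label{crit}
-\int_1^2\Big(\int_{tK}\zeta(x)\,dx\Big)dt\le C\,\sup_{t>0}\int_{tK}\zeta(x)\,dx.
\end{equation}
\end{theorem}

The last section shows that the hypotheses of Theorem \ref{smooth} are sharp. The H\"older condition
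cannot be weakened in any dimension, and the Dini condition cannot be weakened in $\R^3$. We do not
prove the latter in other dimensions.

Several of our tools have earlier sources. Norms on a sum of two Euclidean spaces that depend only
on the lengths of the two components were used by Kalton and Zymonopoulou [KZ] to separate the
classes of subspaces of $L_p$; see also Lonke [Lo]. Lemma \ref{second} below is a relative of the
second derivative tests of Dor [D], Zastavnyi [Z] and Koldobsky [K5]. The multiplicative point of
view on Eaton's problem is due to Lisitsky [Li]. Bodies of revolution with a prescribed section
function are used as in [KKYY, Section~4].

\section{Proof of Theorem \ref{counter}}

We use the Fourier transform $\hat u(\xi)=\int u(x)e^{-i(x,\xi)}dx$. Let $\R_+=(0,\infty)$, and let
$\star$ be the convolution on the multiplicative group $\R_+$. When we convolve a function $k$, we
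identify it with the measure $k(s)\,ds/s$, so that $(k\star m)(t)=\int k(t/s)\,dm(s)$. If $\nu$ and
$\eta$ are finite positive measures on $\R_+$ and $\eta(\R_+)<a$, then the measure
\begin{equation}\label{neumann}
m=\nu\star\sum_{j=0}^\infty a^{-j}\eta^{\star j}
\quad\text{is finite and satisfies}\quad am-\eta\star m=a\nu .
\end{equation}

Write $x\in\ell_2$ as $x=(y,z)$, with $y=(x_1,x_2)$ and $z=(x_3,x_4,\dots)$. Put $A=|x|^2$ and
$B=|z|^2$. Let
$$\beta(\sigma)=\frac1{(e+\sigma)^2\ln^2(e+\sigma)},\qquad
h(t)=\int_0^\infty\frac{\beta(\sigma)}{1+\sigma t}\,d\sigma .$$
For small $\e>0$ we define $\|0\|=0$ and
\begin{equation}\label{norm}
\|x\|^2=A\big(1+\e h(B/A)\big)=A+\e\int_0^\infty\frac{A^2}{A+\sigma B}\,\beta(\sigma)\,d\sigma .
\end{equation}
We have
\begin{equation}\label{beta}
\int_0^\infty(1+\sigma)\beta(\sigma)\,d\sigma\le\int_0^\infty(e+\sigma)\beta(\sigma)\,d\sigma=1,
\end{equation}
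and hence $|x|^2\le\|x\|^2\le(1+\e)|x|^2$. The convergence of this integral will give (i), and the
slowness of the convergence will give (ii).

\begin{lemma}
If $\e\le1/9$, then \eqref{norm} defines a norm.
\end{lemma}

\begin{proof}
Let $D=A+\sigma B$, and differentiate at unit speed along a line that misses the origin. Then
$A\le D$, $|A'|\le2\sqrt A$, $A''=2$, $|D'|\le2\sqrt{(1+\sigma)D}$ and $D''\le2(1+\sigma)$. Dropping
non-negative terms, we get
$$\Big(\frac{A^2}D\Big)''\ge-\frac{4AA'D'}{D^2}-\frac{A^2D''}{D^2}\ge-18(1+\sigma).$$
So $A^2/D+9(1+\sigma)A$ is convex on such lines, and by continuity on $\ell_2$. By \eqref{beta},
$\|\cdot\|^2$ is convex. Therefore the unit ball is convex.
\end{proof}

To prove (i), we measure the size of a function by comparing it with mixtures of Gaussians. For a
finite positive measure $\eta$ on $\R_+$ and a bounded continuous function $u$ on $\ell_2$, put
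$$\Gamma_\eta(x)=\int e^{-s|x|^2}d\eta(s),\qquad T_\eta u(x)=\int u(\sqrt s\,x)\,d\eta(s).$$
The function $\Gamma_\eta$ is positive definite, and $T_m\Gamma_\eta=\Gamma_{m\star\eta}$. For real
even $u$, let $[u]\in[0,\infty]$ be the infimum of $\eta(\R_+)$ over all $\eta$ such that both
$\Gamma_\eta+u$ and $\Gamma_\eta-u$ are positive definite.

\begin{lemma}\label{alg}
{\rm (a)} We have $[uv]\le[u][v]$ and $[T_\eta u]\le\eta(\R_+)[u]$. For pointwise convergent series
with real coefficients, $[\sum c_ju_j]\le\sum|c_j|[u_j]$.

{\rm (b)} For an integrable real function $k$ on $\R_+^2$, the function
$$\mathcal Lk(x)=\iint e^{-aA-cB}k(a,c)\,da\,dc$$
satisfies $[\mathcal Lk]\le\iint(1+c/a)|k(a,c)|\,da\,dc$.
\end{lemma}

\begin{proof}
Sums, products, mixtures and pointwise limits of positive definite functions are positive definite.
This gives the last two claims of (a). The first one follows from the identity
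$$2(\Gamma_\eta\Gamma_{\eta'}\pm uv)=(\Gamma_\eta+u)(\Gamma_{\eta'}\pm v)
+(\Gamma_\eta-u)(\Gamma_{\eta'}\mp v),$$
since $\Gamma_\eta\Gamma_{\eta'}$ corresponds to the additive convolution of $\eta$ and $\eta'$.

For (b), note that $e^{-aA-cB}=e^{-a|y|^2}e^{-(a+c)|z|^2}$ is positive definite. The function
$(1+c/a)e^{-(a+c)|y|^2}-e^{-a|y|^2}$ on $\R^2$ has the Fourier transform
$$\frac\pi a\Big(e^{-|\xi|^2/(4(a+c))}-e^{-|\xi|^2/(4a)}\Big)\ge0.$$
Multiplying this function by $e^{-(a+c)|z|^2}$, we see that both functions
$(1+c/a)e^{-(a+c)A}\pm e^{-aA-cB}$ are positive definite. Now integrate against $|k|$, choosing the
sign according to that of $\pm k$.
\end{proof}

Put
$$F=\frac1{1+A},\qquad \varphi=\frac A{(1+A)^2},\qquad g=h(B/A).$$
The products $g^j\varphi$ are extended by zero at the origin. We have $F=\Gamma_\tau$ with
$d\tau=e^{-s}ds$. Thus $[F]\le1$, and $[(1-F)v]\le2[v]$ for every $v$.

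\begin{lemma}\label{finite}
The number $M=[g\varphi]$ is finite.
\end{lemma}

\begin{proof}
Let $k(a,c)=a^{-1}\beta(c/a)$. For $x\ne0$, the substitution $c=a\sigma$ gives
$$\mathcal Lk=\int_0^\infty\frac{\beta(\sigma)}{A+\sigma B}\,d\sigma,\qquad\text{so}\qquad
g\varphi=A^2F^2\,\mathcal Lk .$$
Take a smooth function $\chi:\R_+\to[0,1]$, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. Put
$k_0=(1-\chi(a))k$ and $k_1=\chi(a)k$. Integrating by parts twice in $a$, we obtain
\begin{equation}\label{split}
g\varphi=(1-F)^2\,\mathcal Lk_0+F^2\,\mathcal L(\partial_a^2k_1).
\end{equation}
By \eqref{beta}, $\iint(1+c/a)|k_0|\le2$. Next, $\sigma^j|\beta^{(j)}(\sigma)|\le C\beta(\sigma)$ for
$j=1,2$. Hence $|\partial_a^2k_1|\le C'a^{-3}\beta(c/a)$, and this function vanishes for $a\le1$.
Therefore
$$\iint(1+c/a)|\partial_a^2k_1|\,da\,dc\le C'\int_1^\infty a^{-2}da<\infty .$$
By continuity \eqref{split} holds also at $x=0$, and Lemma \ref{alg} finishes the proof.
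\end{proof}

From now on in this section, $\nu$ is the measure $e^{-|\ln s|}\,ds/s$, whose mass is $2$.

\begin{lemma}\label{small}
Let $u=(1+\|x\|^2)^{-1}-F$. If $12\e M<1$, then $[u]\le\e M/(1-12\e M)$.
\end{lemma}

\begin{proof}
As a function of $v=\ln A$, $\varphi$ is bounded and satisfies $\varphi-\varphi''=6\varphi^2$. So
$\varphi$ is the convolution of $6\varphi^2$ with $\frac12e^{-|v|}$, which means that
$\varphi=3T_\nu(\varphi^2)$. Since $g$ is homogeneous of degree zero,
$$g^{j+1}\varphi=3T_\nu\big(g^j\varphi\cdot g\varphi\big).$$
By Lemma \ref{alg} and induction, $[g^j\varphi]\le6^{j-1}M^j$. Finally,
$$u=\frac1{1+A+\e gA}-\frac1{1+A}=\sum_{j=1}^\infty(-\e)^jg^j\varphi\,(1-F)^{j-1},$$
so $[u]\le\sum_{j\ge1}\e^j12^{j-1}M^j$.
\end{proof}

\noindent{\bf Proof of (i).} Let $a=\int e^{-|\ln t|}d\tau(t)>0$. The inequality
$|\ln(s/t)|\le|\ln s|+|\ln t|$ gives $\nu\star\tau\ge a\nu$. By Lemmas \ref{finite} and \ref{small},
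for small $\e$ there is a measure $\eta$ with $\eta(\R_+)<a$ such that $\Gamma_\eta+u$ is positive
definite. Define $m$ by \eqref{neumann}. Then $m\star\tau\ge am\ge m\star\eta$. The function
$$f(r)=\int\frac{dm(s)}{1+sr^2}$$
is continuous and strictly decreasing on $[0,\infty)$, and
$$f(\|\cdot\|)=T_m(\Gamma_\tau+u)=T_m(\Gamma_\eta+u)+\Gamma_{m\star\tau-m\star\eta}$$
is a sum of two positive definite functions. \qed

\medskip
For (ii) we need a necessary condition, which will be used again in the last section.

\begin{lemma}\label{second}
Let $K\subset\R^3$ be an origin symmetric convex body of revolution about the $x_3$-axis, and let
$S(t)$ be the area of $K\cap\{x_3=t\}$. Suppose that
$$S(t)=S(0)-\kappa t^2+t^2R(t),\qquad t>0,$$
where $R$ is bounded and $R(0+)=0$. Let $m$ be a probability measure on $\R_+$ without atoms, and
suppose that $f(r)=m([|r|,\infty))$ belongs to $\Phi(K)$. Then $R\star m$ is non-negative and has
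bounded variation on $\R_+$.
\end{lemma}

\begin{proof}
By Bochner's theorem, for $\delta>0$ the function
$$W_\delta(t)=\int_{\R^2}f(\|(y,t)\|_K)\,e^{-\delta|y|^2}dy$$
is positive definite on $\R$. By convexity and symmetry, $\|(y,t)\|_K\ge\|(y,0)\|_K$. Also
$f(\|\cdot\|_K)=\int{\bf 1}_{sK}\,dm(s)$. So, by monotone convergence, $W_\delta(0)-W_\delta(t)$ tends
as $\delta\to0$ to
$$\Delta(t)=\int s^2\big(S(0)-S(t/s)\big)\,dm(s)=t^2\big(\kappa-(R\star m)(|t|)\big).$$
Thus $\Delta$ is a continuous even negative definite function with $\Delta(0)=0$. By the
L\'evy--Khinchin formula, there is a positive measure $\lambda$ on $[0,\infty)$ such that
$$\frac{\Delta(t)}{t^2}=\int q(t\xi)\,d\lambda(\xi),\qquad
q(s)=\frac{1-\cos s}{s^2},\quad q(0)=\frac12 .$$
The left side tends to $\kappa$ as $t\to0$. Fatou's lemma shows that $\lambda$ is finite, and then
dominated convergence shows that its mass is $2\kappa$. Hence
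$$(R\star m)(t)=\int\Big(\frac12-q(t\xi)\Big)d\lambda(\xi).$$
It remains to note that $q\le1/2$ and that $q$ has bounded variation.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{counter}.} Let $K$ be the unit ball of the
restriction of \eqref{norm} to $\R^3$, and let $t_0=1/\|e_3\|$. Write
$$h(s)=h(0)-h_1s+s\,r(s),\qquad h_1=\int_0^\infty\sigma\beta\,d\sigma,\qquad
r(s)=\int_0^\infty\frac{\sigma s}{1+\sigma s}\,\sigma\beta\,d\sigma .$$
The function $r$ is increasing, $r(0+)=0$, and for $s\le1/e$
\begin{equation}\label{slow}
r(s)\ge\frac14\int_{1/s}^\infty(e+\sigma)\beta(\sigma)\,d\sigma=\frac1{4\ln(e+1/s)} .
\end{equation}
At a boundary point of $K$ at height $t\in(0,t_0)$ we have $(1+\e)^{-1}\le A\le1$ and
$$1=A(1+\e h(0))-\e h_1t^2+\e t^2r(t^2/A),\qquad S(t)=\pi(A-t^2).$$
Put $c=\pi\e/(1+\e h(0))$. Then $S$ has the form required in Lemma \ref{second}, with
$\kappa=\pi-ch_1$ and
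$$R(t)=-c\,r(t^2/A)\le-c\,r(t^2),\qquad 0<t<t_0 .$$
(For $t\ge t_0$, $R$ is bounded because $S$ is.)

Suppose that $(\R^3,\|\cdot\|)$ embeds in $L_p$, $0<p\le2$. By \eqref{levy}, Lemma \ref{second}
applies to the measure $m$ with $m([s,\infty))=e^{-s^p}$. Since $m((0,s])\le s^p$, for $0<t<t_0$
we get
$$0\le(R\star m)(t)\le(t/t_0)^p\sup|R|-c\,m([1,2])\,r(t^2/4).$$
By \eqref{slow}, the right side is negative for small $t$. This contradiction proves (ii). \qed

\section{Proof of Theorem \ref{nec}}

We omit the subscript $K$ in the norm. First, \eqref{log} determines the measure $\mu$ among all
even finite signed measures. Indeed, the computation at the beginning of the proof of [KKYY,
Th.~3.1], which uses only Fubini's theorem and the Fourier transform of $\ln|t|$, shows that for
every even test function $\zeta$ supported outside of the origin
\begin{equation}\label{unique}
\int_{\R^n}\ln\|x\|\,\hat\zeta(x)\,dx
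=-c_n\int_{S^{n-1}}\int_0^\infty\zeta(r\theta)\,\frac{dr}r\,d\mu(\theta),
\end{equation}
where $c_n>0$ depends only on $n$.

Let $f\in\Phi(K)$ be non-constant, with $f(0)=1$. Let $X$ and $Y$ have the characteristic functions
$f(\|\cdot\|)$ and $f$. Both are symmetric, and $(a,X)$ has the law of $\|a\|Y$. Put
$p_0=\Prob\{Y=0\}<1$. Then $\Prob\{(a,X)=0\}=p_0$ for every $a\neq0$, and averaging over
$a\in S^{n-1}$ gives $\Prob\{X=0\}=p_0$. Conditioning on $X\ne0$ replaces $f$ by $(f-p_0)/(1-p_0)$.
So we may assume that
\begin{equation}\label{noatom}
\Prob\{(a,X)=0\}=0\quad\text{for every }a\neq0 .
\end{equation}

\begin{lemma}\label{direction}
If $X$ has a characteristic function of the form $f(\|\cdot\|)$ and satisfies \eqref{noatom}, then
\eqref{log} holds with $\mu$ equal to the law of $X/|X|$.
\end{lemma}

\begin{proof}
For $a\in S^{n-1}$, put $U_a=\ln|(a,X)|$ and $V_a=U_a-\ln|X|\le0$. By rotation invariance,
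$\int_{S^{n-1}}V_a\,da$ is a finite constant. Hence $V_b$ is integrable for some $b\in S^{n-1}$.
Fix such a $b$ and any $a\in S^{n-1}$, and put $d=\ln\|a\|-\ln\|b\|$. Then $U_a$ has the law of
$U_b+d$. Let $J_N(t)=\max(-N,\min(N,t))$. By dominated convergence,
$$\Ex\big(J_N(U_a)-J_N(U_b)\big)=\Ex\big(J_N(U_b+d)-J_N(U_b)\big)\to d,\qquad N\to\infty.$$
The positive and negative parts of $J_N(U_a)-J_N(U_b)$ increase to those of $U_a-U_b=V_a-V_b$. The
positive part of this variable is at most $-V_b$, so it is integrable. It follows that $V_a-V_b$ is
integrable and has mean $d$. Thus $\Ex V_a=\ln\|a\|-\ln\|b\|+\Ex V_b$. This is \eqref{log} on the
sphere, and it extends by homogeneity.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{nec}.} Let $X^1,\dots,X^n$ be copies of $X$ and let
$g_1,\dots,g_n$ be standard Gaussian variables, all independent. The vector $Z=\sum g_iX^i$ has the
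characteristic function $\big(\Ex f(g_1\|x\|)\big)^n$, which again depends only on $\|x\|$. By
\eqref{noatom}, the vectors $X^i$ are almost surely linearly independent. So, conditionally on them,
$Z$ is a centered Gaussian vector with non-degenerate covariance. Hence $Z$ has a density $\rho$
that is a mixture of even, continuous, strictly positive functions. The density of $Z/|Z|$ is
$$w(\theta)=\int_0^\infty\rho(r\theta)\,r^{n-1}dr .$$
It is even and strictly positive, and it is lower semicontinuous by Fatou's lemma. Lemma
\ref{direction} applies to both $Z$ and $X$. By \eqref{unique}, the laws of $Z/|Z|$ and $X/|X|$
coincide. \qed

\medskip
We record a by-product. Under \eqref{noatom}, the function
$\Ex f(g_1r)=\Ex\exp(-r^2Y^2/2)$ belongs to $\Phi(K)$, tends to zero at infinity, and has a
continuous negative derivative on $\R_+$. This gives the next lemma.

\begin{lemma}\label{monotone}
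If $\Phi(K)$ is non-trivial, then it contains a function $m([|r|,\infty))$, where $m$ is a
probability measure on $\R_+$ with a continuous strictly positive density.
\end{lemma}

\section{Proof of Theorem \ref{smooth}}

Fix a smooth non-increasing function $\phi_0$ on $[0,\infty)$ that equals $1$ near zero and has
compact support. Fix also a smooth function $\psi\ge0$, supported in $(1,2)$, with $\int\psi=1$. The
function $\phi(t)=\int\phi_0(t/s)\psi(s)\,ds$ has the same properties as $\phi_0$. For $r>0$ and
$\theta\in S^{n-1}$ put
$$G_\theta(r)=(2\pi)^{-n}r^n\,\big(\phi(\|\cdot\|)\big)^\wedge(r\theta).$$
This function is real, continuous in $(r,\theta)$ and even in $\theta$.

\begin{lemma}\label{decay}
We have $|G_\theta(r)|\le H(r)$, where $H(r)=C\min\{r^n,\omega(1/r)\}$. The constant $C$ depends on
$K$ only through a positive lower bound for $\|\cdot\|$ on the sphere and an upper bound for its
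$C^{n-1,\omega}$-norm on the annulus $1\le|x|\le2$.
\end{lemma}

\begin{proof}
The bound $Cr^n$ is clear. Let
$$P_\theta(t)=\int_{\theta^\perp}\phi_0(\|y+t\theta\|)\,dy,\qquad
\Psi(t)=(2\pi)^{-n}\int s^n\psi(s)\cos(st)\,ds .$$
By Fubini's theorem,
$$G_\theta(r)=r^n\int_\R P_\theta(t)\Psi(rt)\,dt .$$
Here $\Psi$ is a Schwartz function whose Fourier transform vanishes near zero, so it is orthogonal to
all polynomials. The function $\phi_0(\|\cdot\|)$ has compact support and is constant near the
origin. Therefore $P_\theta^{(n-1)}$ has modulus of continuity at most $C\omega$, uniformly in
$\theta$. So $P_\theta$ differs from its Taylor polynomial of degree $n-1$ at zero by at most
$C|t|^{n-1}\omega(|t|)$. By concavity, $\omega(|t|/r)\le(1+|t|)\,\omega(1/r)$, and we get
$$|G_\theta(r)|\le C\int_\R|t|^{n-1}\omega(|t|/r)\,|\Psi(t)|\,dt\le C'\omega(1/r).\qedhere$$
\end{proof}

The Dini condition gives $\int_0^\infty H(r)\,dr/r<\infty$. So the function
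\begin{equation}\label{w}
w(\theta)=\int_0^\infty G_\theta(r)\,\frac{dr}r
\end{equation}
is even and continuous, and the Fourier inversion formula gives
\begin{equation}\label{inv}
\phi(\|x\|)=\int_{S^{n-1}}\int_0^\infty\cos\big(r(x,\theta)\big)\,G_\theta(r)\,\frac{dr}r\,d\theta .
\end{equation}

\begin{lemma}\label{repr}
The representation \eqref{log} holds with $d\mu=w(\theta)\,d\theta$.
\end{lemma}

\begin{proof}
For $a,b>0$, the integral $\int_{1/N}^N(\cos as-\cos bs)\,ds/s$ is at most $2|\ln(b/a)|$ in absolute
value, and it tends to $\ln(b/a)$ as $N\to\infty$. The same limit holds with $\phi$ in place of the
cosine. Subtract the formulas \eqref{inv} at the points $sx$ and $sx'$, and integrate against $ds/s$
over $(1/N,N)$. By dominated convergence,
$$\ln\frac{\|x'\|}{\|x\|}=\int_{S^{n-1}}\ln\frac{|(x',\theta)|}{|(x,\theta)|}\,w(\theta)\,d\theta .
\qedhere$$
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{smooth}.} The function $w$ is unique by
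\eqref{unique}. If $\Phi(K)$ is non-trivial, then $w$ agrees almost everywhere with the density from
Theorem \ref{nec}. Being continuous, it satisfies $\min w>0$.

Conversely, let $c=\min w>0$. Choose $T$ so large that the measure
$\eta=H(r){\bf 1}_{\{|\ln r|>T\}}\,dr/r$ has mass less than $c/4$. Put
$G^T_\theta=G_\theta{\bf 1}_{\{|\ln r|\le T\}}$. Then $\int G_\theta^T\,dr/r\ge3c/4$ for every
$\theta$. Let $\nu(s)=e^{-\delta|\ln s|}$. For $|\ln s|\le T$ we have
$|\nu(r/s)/\nu(r)-1|\le e^{\delta T}-1$. So if $\delta>0$ is small, then for all $\theta$
$$G^T_\theta\star\nu\ge\Big(\frac{3c}4-(e^{\delta T}-1)\int_0^\infty H\,\frac{dr}r\Big)\nu
\ge\frac c2\,\nu .$$
Define $m$ by \eqref{neumann} with $a=c/2$. Then, for all $\theta$,
$$G_\theta\star m\ge\frac c2\,m-\eta\star m\ge0 .$$
The function $f(t)=\int\phi(s|t|)\,dm(s)$ is continuous, positive at zero, and tends to zero at
infinity. By \eqref{inv},
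$$f(\|x\|)=\int_{S^{n-1}}\int_0^\infty\cos\big(r(x,\theta)\big)\,(G_\theta\star m)(r)\,
\frac{dr}r\,d\theta .$$
Hence $f\in\Phi(K)$, and the first part of the theorem is proved.

Now let $\omega(t)=t^\alpha$ and $\min w>0$. For $0<p<\alpha$ the function $r^pH(r)$ is integrable
against $dr/r$. Subtract \eqref{inv} at $sx$ from \eqref{inv} at $0$, and integrate against
$s^{-1-p}ds$ over $\R_+$. We obtain, with a constant $c_p>0$,
$$\|x\|^p=c_p\int_{S^{n-1}}|(x,\theta)|^p\,w_p(\theta)\,d\theta,\qquad
w_p(\theta)=\int_0^\infty r^pG_\theta(r)\,\frac{dr}r .$$
As $p\to0$, $w_p\to w$ uniformly. So $w_p>0$ for small $p$, and the formula is an isometric
embedding in $L_p$. The opposite implication follows from \eqref{levy}. \qed

\section{Proof of Theorem \ref{dual}}

For $\zeta$ as in the theorem, put $u_\zeta(t)=\int_{tK}\zeta$. This function extends continuously to
$[0,\infty]$, with $u_\zeta(0)=0$. These functions form a convex cone $\mathcal D$ in $C[0,\infty]$.
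For every finite measure $m$ on $[0,\infty]$,
\begin{equation}\label{layer}
\int u_\zeta\,dm=\int_{\R^n}m\big([\|x\|,\infty]\big)\,\zeta(x)\,dx .
\end{equation}

Suppose that $\Phi(K)$ is non-trivial, and take $m$ from Lemma \ref{monotone}. Then \eqref{layer} is
non-negative, and $m\ge c\,dt$ on $[1,2]$ for some $c>0$. Since $\max u_\zeta\ge0$,
$$0\le\int u_\zeta\,dm\le c\int_1^2u_\zeta\,dt+\max u_\zeta ,$$
which is \eqref{crit}.

Conversely, assume \eqref{crit}. For $v\in C[0,\infty]$ put
$$P(v)=\inf_{u\in\mathcal D}\Big(C\max(v+u)+\int_1^2u\,dt\Big).$$
The functional $P$ is sublinear, and $C\min v\le P(v)\le C\max v$ by \eqref{crit}. By the
Hahn--Banach theorem, there is a linear functional $L\le P$. Since $L(v)\le C\max v$, it is a finite
positive measure on $[0,\infty]$. For $u\in\mathcal D$ we have $L(-u)\le P(-u)\le\int_1^2u\,dt$. So
the measure $m=L+{\bf 1}_{[1,2]}\,dt$ is non-negative on $\mathcal D$.

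The function $g(r)=m([r,\infty])$ is bounded and non-increasing, and $g(1)-g(2)\ge1$. By
\eqref{layer}, $g(\|\cdot\|)$ is a positive definite distribution, so its Fourier transform is a
positive tempered measure. This measure is finite, as one sees by testing the bounded function
$g(\|\cdot\|)$ against Gaussian approximate identities. Thus $g(\|\cdot\|)$ agrees almost everywhere
with a continuous positive definite function $v$. Restricting to a suitable ray, we find that $g$
agrees almost everywhere with a continuous function $f$ on $[0,\infty)$. Then $v=f(\|\cdot\|)$, and
$f$ is not constant. \qed

\section{Examples}

In $\R^3$ the criterion of Theorem \ref{smooth} has a geometric meaning. Let $A_{K,\theta}(t)$ be the
area of $K\cap\{(x,\theta)=t\}$. If $K$ is infinitely smooth, then by [KKYY, Th.~4.1] we have
$(\ln\|\cdot\|_K)^\wedge(\theta)=\pi A''_{K,\theta}(0)$ on the sphere. By \eqref{unique}, we get the
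following.

\begin{co}
The Minkowski functional of an infinitely smooth origin symmetric star body $K\subset\R^3$ is a
standard if and only if $A''_{K,\theta}(0)<0$ for every $\theta\in S^2$.
\end{co}

For instance, the unit ball of $\ell_4^3$ has $A''_{K,e_3}(0)=0$. So its class $\Phi$ is trivial, in
agreement with [Z], although the space embeds in $L_0$.

The remaining examples are bodies of revolution. Let $k$ be an even $C^{n-1}$ function supported in
$[-1/2,1/2]$, such that $k^{(n-1)}$ has modulus of continuity $O(\omega)$. Put
\begin{equation}\label{body}
K_\e=\big\{(y,t)\in\R^{n-1}\times[-1,1]:\ |y|^{n-1}\le(1-t^2)^{(n-1)/2}-\e k(t)\big\}.
\end{equation}
By the implicit function theorem, for small $\e$ these are star bodies of class $C^{n-1,\omega}$. On
the annulus $1\le|x|\le2$, their Minkowski functionals stay bounded in $C^{n-1,\omega}$ and converge
to $|\cdot|$ in $C^{n-1}$ as $\e\to0$. If $n\ge3$, then $K_\e$ is convex for small $\e$.

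We first show that the H\"older classes are exactly the classes $C^{n-1,\omega}$ in which
Misiewicz's conjecture holds.

\begin{pr}\label{holder}
Let $n\ge2$, and let $\omega$ be a modulus such that $\limsup_{t\to0}\omega(t)t^{-\alpha}=\infty$
for every $\alpha>0$. Then there is an origin symmetric star body $K\subset\R^n$ of class
$C^{n-1,\omega}$, convex if $n\ge3$, such that $\Phi(K)$ is non-trivial, but $(\R^n,\|\cdot\|_K)$
embeds isometrically in no $L_p$, $0<p\le2$.
\end{pr}

\begin{proof}
For $j\ge1$ choose $\lambda_j\ge2^{j^2}$ such that $\omega(1/\lambda_j)\ge\lambda_j^{-1/j}$ and
$\ln\lambda_j\le\lambda_j^{1/j}$. Put $a_j=2^{-j}\lambda_j^{-1/j}$. Then
$$\sum a_j(1+\ln\lambda_j)<\infty,\qquad\sum a_j\lambda_j^q=\infty\quad\text{for every }q>0.$$
Take a non-zero smooth even function $\chi$, supported in $[-1/2,1/2]$, with $\hat\chi\ge0$, and put
$$k(t)=\sum_ja_j\lambda_j^{1-n}\chi(\lambda_jt).$$
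The derivative $k^{(n-1)}$ has modulus of continuity $O(\omega_1)$, where
$\omega_1(t)=\sum a_j\min(1,\lambda_jt)$. By concavity,
$\omega(1/\lambda)\min(1,\lambda t)\le\omega(t)$, so $\omega_1\le\omega$. Also
$\int_0^1\omega_1(t)\,dt/t=\sum a_j(1+\ln\lambda_j)$, so $\omega_1$ is a Dini modulus.

Apply Lemma \ref{decay} to the bodies \eqref{body}, with the modulus $\omega_1$. The majorant $H$
does not depend on $\e$. As $\e\to0$, the functions $G_\theta(r)$ converge to those of the Euclidean
ball, uniformly for bounded $r$. So the functions \eqref{w} converge uniformly to $1/|S^{n-1}|$. By
Theorem \ref{smooth}, $\Phi(K_\e)$ is non-trivial for small $\e>0$. Let $K=K_\e$.

Suppose that $\exp(-\|\cdot\|_K^p)$ is positive definite, $0<p\le2$. Let $m([s,\infty))=e^{-s^p}$,
so that $\exp(-\|\cdot\|_K^p)=\int{\bf 1}_{sK}\,dm(s)$. The section function of $K$ in the direction
$e_n$ is that of the ball minus $\e v\,k$, where $v$ is the volume of the unit ball of $\R^{n-1}$.
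Hence, for $r>0$,
$$0\le\big(e^{-\|\cdot\|_K^p}\big)^\wedge(re_n)
=\big(e^{-|\cdot|^p}\big)^\wedge(re_n)-\e v\int s^n\hat k(rs)\,dm(s).$$
Fix $0<q<p$, and integrate against $r^{n-1+q}dr$ over $\R_+$. The first term on the right has a finite
integral, because a rotation invariant $p$-stable vector has a finite moment of order $q$. Since
$\hat\chi\geq0$, Tonelli's theorem shows that the integral of the second term is
$$\e v\int s^{-q}dm(s)\cdot\sum_ja_j\lambda_j^q\cdot\int_0^\infty r^{n-1+q}\hat\chi(r)\,dr=\infty .$$
This is a contradiction, and \eqref{levy} completes the proof.
\end{proof}

Finally, the converse of Theorem \ref{nec} fails without the Dini condition, even if the density is
continuous.

\begin{pr}\label{dini}
Let $\omega$ be a modulus with $\int_0^1\omega(t)\,dt/t=\infty$. Then there is an origin symmetric
convex body $K\subset\R^3$ of class $C^{2,\omega}$ such that \eqref{log} holds with a continuous
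strictly positive density, but $\Phi(K)$ is trivial.
\end{pr}

\begin{proof}
Let $b$ be the convolution of $v\mapsto\omega(e^{-v})$ with a smooth compactly supported probability
density. The function $b$ is positive, non-increasing and comparable to $\omega(e^{-v})$, and
$|b^{(j)}|\le C_jb$. Moreover $b',b''\in L_1(\R_+)$, while $\int_0^\infty b=\infty$. Put
$$I(v)=1+\int_0^vb,\qquad\Theta(v)=\int_0^v\frac1I .$$
Let $Q$ be a smooth function that vanishes for $v\le1$ and equals $b\sin\Theta$ for $v\ge2$. Then
$|Q^{(j)}|\le Cb$ for $0\le j\le3$. For $v\ge2$,
$$Q'=b'\sin\Theta+\frac bI\cos\Theta .$$
Since $\int_0^\infty b/I^2\le1$, one more differentiation shows that $Q''\in L_1$. On the other hand,
$b$ is a non-increasing function of $\Theta$, and $\int b\,d\Theta=\int I'/I=\infty$. Therefore
$\int b|\cos\Theta|\,d\Theta=\infty$, and $Q'\notin L_1$.

Put $k(t)=-t^2Q(-\ln|t|)$, $k(0)=0$. Then $k$ is $C^2$, and for $t>0$ we have $|k''(t)|\le C\omega(t)$
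and $|k'''(t)|\le C\omega(t)/t$. For $0\le t<t'$, use the first bound if $t'-t\ge t$, and the second
one otherwise. This gives $|k''(t')-k''(t)|\le C'\omega(t'-t)$. So, for small $\e>0$, the body
$K=K_\e$ in \eqref{body}, with $n=3$, is convex and of class $C^{2,\omega}$.

For infinitely smooth bodies in $\R^3$, formula \eqref{w} and one-dimensional Fourier inversion give
$$w(\theta)=-\frac1{8\pi^2}\int_{\theta^\perp}
\frac{\partial^2}{\partial t^2}\Big|_{t=0}\phi(\|y+t\theta\|)\,dy .$$
The right side depends continuously on $\|\cdot\|$ in the $C^2$ topology, uniformly in $\theta$. By
approximation, \eqref{log} holds with this continuous density for every $C^2$ body. For $K_\e$ the
density tends uniformly to $1/(4\pi)$ as $\e\to0$, so it is positive for small $\e$.

Suppose that $\Phi(K)$ is non-trivial, and take $m$ from Lemma \ref{monotone}. Lemma \ref{second}
applies with $\kappa=\pi$. The function $\tilde R(v)=R(e^{-v})$ equals $\pi\e Q(v)$ for $v\ge0$ and
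$\pi(1-e^{2v})$ for $v\le0$. So it is Lipschitz, $\tilde R'$ has bounded variation, and
$\tilde R'\notin L_1(\R)$. Let $\tilde m\in L_1(\R)$ be the density of the image of $m$ under
$s\mapsto-\ln s$. By Lemma \ref{second}, the additive convolution $\tilde R*\tilde m$ has bounded
variation, that is, $\tilde R'*\tilde m\in L_1$.

Choose a Schwartz function $\chi$ with $\int\chi=1$, such that $\hat\chi$ has compact support on
which the Fourier transform of $\tilde m$ does not vanish. By Wiener's division lemma [Ka, Ch.~VIII],
these two properties of $\hat\chi$ imply that $\chi=\tilde m*g$ for some $g\in L_1$. Hence
$\tilde R'*\chi\in L_1$. But
$$\|\tilde R'*\chi-\tilde R'\|_{L_1}\le{\rm Var}(\tilde R')\int_\R|v\chi(v)|\,dv<\infty .$$
So $\tilde R'\in L_1$, a contradiction.
\end{proof}

\end{document}
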